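\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Generic behavior of continuous semiflows strongly monotone with respect to high-rank cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We consider a continuous semiflow in a separable Banach space which is strongly monotone with respect to a $k$-solid cone. Assuming no smoothness, we prove that every precompact orbit starting outside countably many Lipschitz graphs of codimension $k$ is pseudo-ordered or approaches the set of equilibria, and that its $\omega$-limit set is ordered or consists of equilibria. The codimension is optimal. The exceptional set is nowhere dense under a compactness condition which always holds in $\RR^n$. For complemented cones of rank $2$ we obtain the full Poincar\'e--Bendixson alternative, equilibria allowed. A compact, strongly positive linearization at the non-isolated equilibria suffices to replace approach to the set of equilibria by convergence. We show by $C^\infty$ examples in every dimension $n\ge k+2$ that this last hypothesis cannot be omitted.

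\section{Introduction}

This paper concerns the typical orbits of a semiflow $\Phi_t$ that preserves a cone of rank $k$ in a Banach space $X$. Such a cone, introduced in \cite{FO,KLS}, is a closed union $C$ of lines through the origin in which the largest dimension of a linear subspace is $k$. Two points are \emph{ordered} if their difference lies in $C$. An orbit is \emph{pseudo-ordered} if it contains two distinct ordered points. Classical monotone systems correspond to $k=1$. Cones of higher rank arise from cyclic feedback systems \cite{MPS} and from quadratic forms \cite{RAS,San}.

The classical theory has two levels. Hirsch \cite{Hir} proved, for semiflows that are only continuous, that the generic precompact orbit is \emph{quasi-convergent}, that is, its $\omega$-limit set consists of equilibria. Smoothness is used afterwards to obtain convergence \cite{Pol,ST}. Tak\'a\v{c} \cite{Tak} placed the unstable points on countably many Lipschitz hypersurfaces, and needed linearizations only about equilibria. Prevalent versions are in \cite{EHS}.

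For $k\ge2$, generic results have so far required smoothness. Feng, Wang and Wu \cite{FWW2} considered $C^{1,\alpha}$ strongly monotone flows on $\RR^n$ such that $D_x\Phi_t(C\setminus\{0\})\subset\Int C$ for all $x$ and all $t>0$. They proved that an open dense set of bounded orbits are pseudo-ordered or convergent. Wang, Yao and Zhang \cite{WYZ} showed that for smooth flows this alternative also holds almost everywhere. Feng \cite{F1} extended the open and dense statement to $C^{1,\alpha}$ semiflows on Banach spaces, under an additional ``strongly focusing'' hypothesis.

A related question, raised by S\'anchez \cite{San}, is whether the $\omega$-limit set of a precompact pseudo-ordered orbit is ordered. An affirmative answer is called the \emph{pseudo-ordered principle}. For continuous semiflows, \cite[Theorem B]{FWW1} leaves two other possibilities: an unordered set of equilibria, and a set with an ``ordered homoclinic property''. Both were excluded for smooth flows on $\RR^n$ in \cite{FWW3} (see the account in \cite{F2}), and for $C^1$ strongly focusing semiflows in \cite{F2}. These two papers also obtain the Poincar\'e--Bendixson alternative for $k=2$ in their settings. For continuous semiflows it was known when the limit set contains no equilibrium \cite[Theorem C]{FWW1}.

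We determine how much of this theory is independent of smoothness. Let $\Phi_t$ be a continuous semiflow on a subset $\cX$ of $X$, and let $E$ be its set of equilibria. Our standing assumption is the following.

\begin{itemize}
\item[{\bf (M)}] $C\neq X$ is a solid cone, and $\Phi_t(x)-\Phi_t(y)\in\Int C$ whenever $x-y\in C\setminus\{0\}$ and $t\ge1$.
\end{itemize}

\noindent Every strongly monotone semiflow satisfies (M). Let $\cP$ be the set of points whose orbit has compact closure in $\cX$. Two further conditions are used only where they are mentioned.

\begin{itemize}
\item[{\bf (K)}] For each $x\in\cP$, one of the following holds.
\begin{itemize}
\item[(K1)] The closure of the orbit of $x$ has a neighborhood $N$ in $\cX$ such that $\Phi_{t_j}(y^j)$ has a subsequence converging in $\cX$ whenever $t_j\to\infty$ and $\Phi_{[0,t_j]}(y^j)\subset N$.
\item[(K2)] $x$ has a neighborhood $U\subset\cP$ in $\cX$ such that $\bigcup_{y\in U}\omega(y)$ has compact closure in $\cX$.
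\end{itemize}
\item[{\bf (L)}] For each $e\in E$ that is not isolated in $E$, there is a compact linear operator $L_e$ with $L_e(C\setminus\{0\})\subset\Int C$ such that
\[
\Phi_1(u)-\Phi_1(v)=L_e(u-v)+o(\norm{u-v})\quad\text{as }u,v\to e\text{ in }\cX .
\]
\end{itemize}

Condition (K1) is admissibility in the sense of \cite{Ryb}. It is automatic if $\cX$ is locally compact, and also if $\cX$ is closed and some $\Phi_t$ maps bounded sets to precompact sets. Condition (K2) is the $\omega$-compactness of \cite{FWW2,F1}. Condition (L) holds if $\Phi_1$ is $C^1$ near the non-isolated equilibria and has a compact, strongly positive derivative at them.

Let $Q$ be the set of points with pseudo-ordered orbit, and put
\[
S=\{x\in\cP\setminus Q:\ \omega(x)\not\subset E\},\qquad
S^*=\{x\in\cP\setminus Q:\ \omega(x)\text{ is not a singleton}\}.
\]
Thus $S\subset S^*$.

\medskip
\noindent{\bf Theorem A. (Generic Dynamics Theorem)} {\it Assume {\rm(M)}.
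\begin{itemize}
\item[\rm(i)] For every $x\in\cP\setminus S$, the set $\omega(x)$ is ordered or consists of equilibria.
\item[\rm(ii)] If $X$ is separable and $C$ is $k$-solid, then $S$ is contained in countably many Lipschitz graphs of codimension $k$. In particular $S$ is meager and shy, and has Hausdorff dimension at most $n-k$ when $X=\RR^n$.
\item[\rm(iii)] If {\rm(K)} holds, then $S$ is nowhere dense in $X$.
\end{itemize}
If {\rm(L)} also holds, then {\rm(ii)} and {\rm(iii)} are true for $S^*$, and $\omega(x)$ is ordered for every $x\in\cP\setminus S^*$.}

\medskip
The last assertion contains the generic, almost-everywhere and pseudo-ordered theorems quoted above. It needs no H\"older condition, no focusing condition, and no derivative away from the non-isolated equilibria. The bound $n-k$ is attained (Remark \ref{R:dim}). Part (i) shows that the homoclinic alternative of \cite{FWW1} never occurs for a limit set that is not ordered.

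\medskip
\noindent{\bf Theorem B. (Generic Poincar\'e--Bendixson Theorem)} {\it Assume {\rm(M)}, and let $C$ be a complemented $2$-cone. Let $x\in\cP\setminus S$; in particular, $x$ may be any point with a precompact pseudo-ordered orbit. Then either $\omega(x)$ is a periodic orbit, or $\alpha(p)\cup\omega(p)\subset E$ for every $p\in\omega(x)$.}

\medskip
One would like to remove (L) too, and to conclude from strong monotonicity alone that the generic limit set is ordered. This is true for $k$-cones in $\RR^{k+1}$ (Remark \ref{R:hyper}). It is false in every higher dimension.

\medskip
\noindent{\bf Theorem C.} {\it Let $k\ge1$ and $n\ge k+2$. There are a $C^\infty$ flow on $\RR^n$, strongly monotone with respect to a quadratic $k$-cone $C$, an unordered circle $\Gamma$ of equilibria, and a nonempty, open, bounded, positively invariant set $\cD$, such that
\[
\omega(x)=\Gamma\quad\text{for all }x\in\cD .
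\]
Moreover, $D_x\Phi_t(C\setminus\{0\})\subset\Int C$ for all $x\notin\Gamma$ and $t>0$. One can arrange that $\cD\cap Q=\emptyset$. If $k\ge2$, one can arrange instead that $\cD\subset Q$.}

\medskip
So both the generic theorem of \cite{FWW2} and the pseudo-ordered principle can fail when strong positivity of the derivative is lost on a single circle.

Our approach uses neither exponential separation nor Lyapunov exponents. Given two orbits, we consider the set of time shifts for which they eventually become strongly ordered. This set is open, and at a boundary point the two orbits are asymptotic (Lemma \ref{L:shift}). Continuation in a time shift is an old device. It underlies the classical limit set dichotomy \cite{Hir}, it is used to compare an orbit with itself in \cite{FWW1}, and Cheng, Zhang and Zhou \cite{CZZ} use it in their work on recurrent points, whose limit sets they prove to be ordered or unordered. We apply it to arbitrary pairs of precompact orbits. In Section 3 this shows that every $\omega$-limit set is ordered or unordered. In Section 4 it shows that the points of $S$ are unstable in all ordered directions. Section 5 contains the proofs of Theorems A and B; the passage there from instability to pseudo-ordered neighbors is adapted from \cite[Theorem 4.5]{FWW2}. Section 6 gives an application to differential equations and proves Theorem C.

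\section{Notations and Preliminary Results}

A \emph{cone} is a closed set $C\subset X$ with $\RR C\subset C$. It is \emph{solid} if $\Int C\neq\emptyset$. A $k$-cone is \emph{$k$-solid} if $W\setminus\{0\}\subset\Int C$ for some $k$-dimensional subspace $W$. It is \emph{complemented} if $H\cap C=\{0\}$ for some closed subspace $H$ of codimension $k$.

We write $x\sim y$ if $x-y\in C$, and $x\approx y$ if $x-y\in\Int C$. Both relations are symmetric. Since $C\ne X$, we have $0\notin\Int C$, so $x\approx y$ implies $x\ne y$. A set is \emph{ordered} if any two of its points are ordered, and \emph{unordered} if no two distinct points of it are ordered. A semiflow is \emph{strongly monotone} if the condition in (M) holds for all $t>0$.

From now on (M) is assumed, and we write $x_t=\Phi_t(x)$. Sequences of points carry upper indices. For $x\in\cP$, the map $t\mapsto x_t$ is uniformly continuous, and $\omega(x)$ is nonempty, compact, connected and invariant, in the sense that $\Phi_t\omega(x)=\omega(x)$. A \emph{limit pair} of $x,y\in\cP$ is a limit of $(x_{t_j},y_{t_j})$ with $t_j\to\infty$. The limit pairs form a compact invariant set of $\Phi_t\times\Phi_t$.

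\begin{lemma}\label{L:basic}
{\rm(i)} If $p_\sigma=p$ for all $\sigma$ in a nonempty open interval, then $p\in E$.

{\rm(ii)} If $x\in\cP\setminus Q$, then $\omega(x)$ is unordered.

{\rm(iii)} If $x\in\cP$ and $\omega(x)\subset E$, then $x_{t+s}-x_t\to0$ as $t\to\infty$, for every $s\in\RR$.

{\rm(iv)} On an ordered compact invariant set $\Omega$, the semiflow extends to a flow. If $C$ is a complemented $k$-cone, then the quotient map $\pi:X\to X/H\cong\RR^k$ conjugates this flow to a flow on a compact subset of $\RR^k$.
\end{lemma}

\begin{proof}
(i) For $\sigma$ in the interval and small $h\ge0$ we have $p_h=p_{\sigma+h}=p$.

(ii) If $p,q\in\omega(x)$ are distinct and ordered, then $p_1\approx q_1$. The orbit of $x$ comes arbitrarily close to both $p_1$ and $q_1$, so $x\in Q$.

(iii) For $s\ge0$, every limit pair of $x$ and $x_s$ has the form $(p,p_s)$ with $p\in\omega(x)$. The case $s<0$ follows by shifting $t$.

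(iv) By (M), each $\Phi_t$ is injective on $\Omega$, hence a homeomorphism of $\Omega$. Distinct ordered points have distinct images under $\pi$.
\end{proof}

\begin{lemma}\label{L:graph}
Let $C$ be $k$-solid, let $W$ be as above, and let $W'$ be a closed complement of $W$. Every unordered set is contained in the graph of a Lipschitz map $W'\to W$.
\end{lemma}

\begin{proof}
The unit sphere of $W$ is a compact subset of $\Int C$. So there is $\kappa>0$ such that $w+w'\in C$ whenever $w\in W$, $w'\in W'$ and $\norm{w'}\le\kappa\norm{w}$. An unordered set is therefore the graph of a $\kappa^{-1}$-Lipschitz map from a subset of $W'$ to $W$. Each of the $k$ coordinates of this map has a Lipschitz extension to $W'$.
\end{proof}

\section{Time Shifts and the Order Structure of Limit Sets}

For $x,y\in\cP$ define
\[
A(x,y)=\{s\in\RR:\ x_{t+s}\approx y_t\ \text{ for some }t\ge\max(0,-s)\}.
\]
By (M), if $s\in A(x,y)$, then $x_{t+s}\approx y_t$ for all large $t$. If $x\sim y$ and $x\ne y$, then $0\in A(x,y)$. The set $A(x,x)$ is symmetric about $0$ and does not contain $0$. It is nonempty if and only if $x\in Q$.

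\begin{lemma}\label{L:shift}
The set $A(x,y)$ is open. If $s$ is a boundary point of $A(x,y)$, then $x_{t+s}-y_t\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Openness follows from continuity in time. Let $s$ be a boundary point, so that $s\notin A(x,y)$. For $s'\in A(x,y)$,
\[
\limsup_{t\to\infty}\dist(x_{t+s}-y_t,C)\le\limsup_{t\to\infty}\norm{x_{t+s}-x_{t+s'}} .
\]
By uniform continuity, the right side tends to $0$ as $s'\to s$. Hence every limit point $(p,q)$ of $(x_{t+s},y_t)$ is an ordered pair. Each such pair is the image under $\Phi_1\times\Phi_1$ of another such pair. If $p\ne q$, then (M) gives $p\approx q$, and so $s\in A(x,y)$, which is false. Thus $p=q$ for every limit point.
\end{proof}

\begin{theorem}\label{T:dich}
For every $x\in\cP$, the set $\Omega=\omega(x)$ is ordered or unordered. If it is ordered and is not a singleton, then at least one of the following holds:
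\begin{itemize}
\item[\rm(a)] $\Omega=\omega(q)$ for some $q\in\Omega$;
\item[\rm(b)] there is $T$ such that $x_t\approx q$ for all $t\ge T$ and all $q\in\Omega$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $\Omega$ contains distinct ordered points $p$ and $p'$. We show that $\Omega$ is ordered and that (a) or (b) holds. By Lemma \ref{L:basic}(ii), $x\in Q$.

\smallskip
\emph{Step 1. The closure of the forward orbit of any $q\in\Omega$ is ordered.} For strongly monotone semiflows this is due to \cite{San} and \cite[Theorem A]{FWW1}; we include a proof. Let $(\alpha,\beta)$, with $0\le\alpha<\beta\le\infty$, be a component of $A(x,x)$. Passing to limits gives $q_\sigma\sim q$ for all $q\in\Omega$ and $\sigma\in[\alpha,\beta)$. By Lemma \ref{L:shift}, $\Phi_\alpha$ is the identity on $\Omega$, and so is $\Phi_\beta$ if $\beta<\infty$. Hence $q_\sigma\sim q$ for $0\le\sigma<\beta-\alpha$. If $\beta<\infty$, this extends to all $\sigma\ge0$ by periodicity. As $q\in\Omega$ is arbitrary and $C$ is closed, Step 1 follows.

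If $x_{t+s}-q_t\to0$ for some $q\in\Omega$ and $s\in\RR$, then $\Omega=\omega(q)$. This set is ordered by Step 1, and we are done. So we may assume, by Lemma \ref{L:shift}, that for each $q\in\Omega$ the set $A(x,q)$ is empty or equal to $\RR$. Put
\[
G=\{q\in\Omega: A(x,q)\ne\emptyset\}=\{q\in\Omega: x_t\approx q_t\text{ for some }t\ge0\}.
\]

\emph{Step 2. If $q\in\Omega$ is ordered with some $q'\in\Omega\setminus\{q\}$, then $q\in G$.} Indeed, $q_1\approx q'_1\in\Omega$. So $x_a\approx q_1$ for some $a$, and $a-1\in A(x,q)$.

\smallskip
\emph{Step 3. If $K\subset G$ is compact and invariant, there is $T$ such that $x_t\approx q$ for all $t\ge T$ and $q\in K$.} For fixed $t$, the condition $x_t\approx q_t$ is open in $q$, and it persists at all times from $t+1$ on. By compactness there is $T$ such that $x_t\approx q_t$ for all $t\ge T$ and $q\in K$. Now use $\Phi_tK=K$. Note the consequence that every point of $\Omega$ is ordered with every point of $K$.

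\smallskip
\emph{Step 4.} Let $K=\omega(p)$. If $p\in E$, then $K=\{p\}\subset G$ by Step 2, since $p\sim p'$. If $p\notin E$, then by Step 1 each point of $K$ is ordered with every point of the orbit of $p$, and this orbit has more than one point. Again $K\subset G$ by Step 2. By Step 3, each point of $\Omega\setminus K$ is ordered with the points of $K$, so it lies in $G$ by Step 2. Thus $G=\Omega$. Step 3 with $K=\Omega$ gives (b) and shows that $\Omega$ is ordered.
\end{proof}

\section{Instability and Pseudo-ordered Orbits}

\begin{definition}\label{D:sep}
A point $x\in\cP$ is \emph{separating} if there is $\delta>0$ such that
\[
\limsup_{t\to\infty}\norm{x_t-y_t}\ge\delta\qquad\text{for all }y\in\cP\text{ with }A(x,y)\neq\emptyset .
\]
We denote the set of separating points by $\Sigma$.
\end{definition}

The definition applies to every $y\in\cP$ with $y\sim x$ and $y\ne x$. Taking $y=x$ instead, we see that
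\begin{equation}\label{E:SigmaQ}
\Sigma\cap Q=\emptyset .
\end{equation}
We begin with the case that needs no linearization.

\begin{prop}\label{P:cont}
Let $x\in\cP$. If $\omega(x)$ is unordered and $\omega(x)\not\subset E$, then $x\in\Sigma$.
\end{prop}

\begin{proof}
Fix $p\in\omega(x)\setminus E$ and $\tau>0$ with $p_\tau\ne p$. Since $\omega(x)$ is unordered,
\[
\delta:=\dist(p_\tau-p,C)>0 .
\]
Let $y\in\cP$ with $A:=A(x,y)\neq\emptyset$. We claim that $A=\RR$. Otherwise $A$ has a boundary point $s$, and $x_{t+s}-y_t\to0$ by Lemma \ref{L:shift}. For each $s'\in A$ it follows that $\dist(x_{t+s'}-x_{t+s},C)\to0$. Hence $p_{|s'-s|}\sim p$, and therefore $p_{|s'-s|}=p$. As $A$ is open, Lemma \ref{L:basic}(i) gives $p\in E$, a contradiction.

Choose a limit pair $(p,q)$ of $x,y$ whose first entry is $p$. Since $\tau\in A$, we have $p_\tau-q\in C$. Thus $\norm{p-q}\ge\delta$.
\end{proof}

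We turn to limit sets consisting of equilibria. The next lemma is a version of the sweeping argument from Krein--Rutman theory. It uses neither convexity nor the rank of $C$.

\begin{lemma}\label{L:lin}
Let $L$ be a compact linear operator with $L(C\setminus\{0\})\subset\Int C$. Suppose that $Lv=v$ for some $v\notin C$. Then $(L^m\xi)_{m\ge0}$ is unbounded for every $\xi\in C\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $\tau_m=\max\{|t|:L^m\xi+tv\in C\}$. The maximum exists, because $C$ is closed and $L^m\xi+tv\in C$ implies $|t|\dist(v,C)\le\norm{L^m\xi}$. The sequence $\tau_m$ is nondecreasing, and $\tau_1>0$.

Suppose that $(L^m\xi)$ is bounded. Then it is precompact, and $\tau_m\to\tau\in(0,\infty)$. Along a subsequence $L^{m_j}\xi\to\zeta\in C$, and $\zeta+tv\in C$ for some $t$ with $|t|=\tau$. Since $v\notin C$, we have $\zeta+tv\neq0$. Hence $L\zeta+tv\in\Int C$. This gives $\tau_{m_j+1}>\tau$ for large $j$, a contradiction.
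\end{proof}

\begin{lemma}\label{L:growth}
Assume {\rm(L)}. Let $K\subset E$ be compact, connected, unordered, and not a singleton. Then there is $\delta>0$ with the following property. If $u,w\in\cX$ satisfy
\[
u\sim w,\qquad \dist(u,K)<\delta,\qquad 0<\norm{u-w}<\delta,\qquad \norm{u_1-w_1}\ge\tfrac12\norm{u-w},
\]
then for some integer $m\ge1$,
\begin{equation}\label{E:growth}
\norm{u_m-w_m}\ge2\norm{u-w}\quad\text{and}\quad\norm{u_{m+1}-w_{m+1}}\ge\tfrac12\norm{u_m-w_m}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose not. Then there are pairs $u^j,w^j$ satisfying the hypotheses with $\delta=1/j$, for which \eqref{E:growth} fails for every $m$. We may assume that $u^j,w^j\to e\in K$. The point $e$ is not isolated in $K$; put $L=L_e$.

Take $e^j\in K\setminus\{e\}$ with $e^j\to e$, and let $v^j=(e^j-e)/\norm{e^j-e}\notin C$. By (L), $Lv^j-v^j\to0$. Since $L$ is compact, a subsequence of $v^j$ converges to a unit vector $v\notin\Int C$ with $Lv=v$. Strong positivity of $L$ then shows that $v\notin C$.

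Let $\xi^j=(u^j-w^j)/\norm{u^j-w^j}\in C$. By (L) and induction, for each fixed $m$,
\[
\frac{u^j_m-w^j_m}{\norm{u^j-w^j}}-L^m\xi^j\to0\qquad(j\to\infty).
\]
Along a subsequence $L\xi^j\to\xi\in C$, and $\norm{\xi}\ge\frac12$. So the quotient above tends to $L^{m-1}\xi$ for $m\ge1$. By Lemma \ref{L:lin} these vectors are unbounded. Hence there is $m\ge1$ with $\norm{L^{m-1}\xi}>2$ and $\norm{L^m\xi}>\frac12\norm{L^{m-1}\xi}$; otherwise they would all be bounded by $\max(\norm{\xi},2\norm{L})$. For this $m$, \eqref{E:growth} holds for large $j$, a contradiction.
\end{proof}

\begin{prop}\label{P:equil}
Assume {\rm(L)}, and let $x\in\cP$. If $\omega(x)\subset E$ is unordered and is not a singleton, then $x\in\Sigma$.
\end{prop}

\begin{proof}
Take $\delta$ from Lemma \ref{L:growth} with $K=\omega(x)$. Suppose that $A(x,y)\ne\emptyset$ and $\limsup\norm{x_t-y_t}<\delta$. Fix $s\in A(x,y)$ and $r\in\RR$, and for large integers $m$ put
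\[
d_m=\norm{x_{m+r+s}-y_{m+r}} .
\]
For all large $m$, these two points are strongly ordered, the first lies within $\delta$ of $K$, and $d_m<\delta$ by Lemma \ref{L:basic}(iii). If $d_{m+1}\ge d_m/2$ for one such $m$, then repeated use of Lemma \ref{L:growth} shows that $(d_m)$ is unbounded. So $d_{m+1}<d_m/2$ for all large $m$, and $\sum d_m<\infty$.

Choose rational numbers $s<s'$ in the open set $A(x,y)$, and let $\sigma=s'-s$. By the triangle inequality, $\sum_m\norm{x_{m+r+\sigma}-x_{m+r}}<\infty$ for every $r\ge0$. The multiples of $\sigma$ fall into finitely many classes modulo $1$, so
\[
\sum_{j\ge0}\norm{x_{(j+1)\sigma}-x_{j\sigma}}<\infty .
\]
Thus $x_{j\sigma}$ converges to a point $e\in K$. Since $e$ is an equilibrium, $x_t\to e$. This contradicts the assumption on $\omega(x)$.
\end{proof}

\begin{theorem}\label{T:principle}
We have $S\subset\Sigma$. For $x\in\cP\cap Q$, the set $\omega(x)$ is ordered or is an unordered set of equilibria. If {\rm(L)} holds, then $S^*\subset\Sigma$, and $\omega(x)$ is ordered for every $x\in\cP\cap Q$.
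\end{theorem}

\begin{proof}
The inclusions follow from Lemma \ref{L:basic}(ii) and Propositions \ref{P:cont} and \ref{P:equil}. Let $x\in\cP\cap Q$, and suppose that $\omega(x)$ is not ordered. By Theorem \ref{T:dich} it is unordered, and it is not a singleton. By \eqref{E:SigmaQ}, $x\notin\Sigma$. Proposition \ref{P:cont} now gives $\omega(x)\subset E$. Under (L), Proposition \ref{P:equil} gives a contradiction.
\end{proof}

\section{Generic Behavior and the Poincar\'e--Bendixson Theorem}

\begin{theorem}\label{T:generic}
{\rm(i)} If $X$ is separable, then $\Sigma$ is a countable union of unordered sets.

{\rm(ii)} If $x\in\Sigma$ satisfies {\rm(K1)} or {\rm(K2)}, then there is $r>0$ such that every $y\in\cX$ with $y\sim x$ and $0<\norm{y-x}<r$ belongs to $Q$.
\end{theorem}

\begin{proof}
Let $x\in\Sigma$, with constant $\delta$.

(i) By \eqref{E:SigmaQ} and Lemma \ref{L:basic}(ii), the compact set $\omega(x)$ is unordered. So there is $\varepsilon(x)>0$ such that
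\[
p\in\omega(x),\quad q\sim p,\quad \dist(q,\omega(x))<\varepsilon(x)\quad\Longrightarrow\quad\norm{p-q}<\delta .
\]
Indeed, otherwise a passage to the limit would give two ordered points of $\omega(x)$ at distance at least $\delta$. If $y\in\cP$, $y\sim x$ and $y\neq x$, then $x,y$ have a limit pair $(p,q)$ with $p\sim q$ and $\norm{p-q}\ge\delta$. Hence the Hausdorff distance satisfies
\begin{equation}\label{E:haus}
d_H(\omega(x),\omega(y))\ge\varepsilon(x).
\end{equation}
The space of nonempty compact subsets of $X$ is separable for $d_H$. For each $m\ge1$, cover it by countably many sets $\mathcal B_{m,j}$ of diameter at most $1/m$. The sets
\[
\{x\in\Sigma:\ \varepsilon(x)>1/m,\ \omega(x)\in\mathcal B_{m,j}\}
\]
cover $\Sigma$, and they are unordered by \eqref{E:haus}.

(ii) Suppose that $y^j\to x$, with $y^j\sim x$, $y^j\neq x$ and $y^j\notin Q$. We claim that, after passing to a subsequence, there are times $t_j$ and distinct ordered points $p\in\omega(x)$ and $q\in\cX$ with $y^j_{t_j}\to q$.

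Under (K1), decrease $\delta$ so that all points of $\cX$ within $\delta$ of the orbit of $x$ lie in $N$. If $\norm{y^j_t-x_t}<\delta/2$ for all $t\ge0$, then $y^j\in\cP$ by (K1), contrary to Definition \ref{D:sep}. So for large $j$ there is a first time $t_j$ at which this distance equals $\delta/2$. By continuity $t_j\to\infty$. By (K1), a subsequence of $(x_{t_j},y^j_{t_j})$ converges to a pair $(p,q)$ as claimed.

Under (K2), for large $j$ choose a limit pair $(p^j,q^j)$ of $x,y^j$ with $\norm{p^j-q^j}\ge\delta$. A subsequence converges to an ordered pair $(p,q)$ of distinct points. Choose $t_j$ with $\norm{y^j_{t_j}-q^j}<1/j$. This proves the claim.

Now $q_1\approx p_1\in\omega(x)$, so $x_a\approx q_1$ for some $a$. Since $y^j_a\to x_a$ and $y^j_{t_j+1}\to q_1$, we get $y^j_a\approx y^j_{t_j+1}$ for large $j$. Thus $y^j\in Q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
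The assertions about $\omega(x)$ follow from Theorem \ref{T:principle}. By the same theorem, it suffices to prove (ii) and (iii) for $\Sigma$.

Theorem \ref{T:generic}(i) and Lemma \ref{L:graph} give the Lipschitz graphs. Each graph is closed and meets every translate of $W$ in exactly one point. So their union is meager, and all its translates are null for Lebesgue measure on the unit ball of $W$. The latter property means that it is shy \cite{HSY}. In $\RR^n$ each graph has dimension $n-k$.

Assume (K), and let $x\in\Sigma$. By Theorem \ref{T:generic}(ii) and \eqref{E:SigmaQ}, the open set $\{y\in X:y\approx x,\ \norm{y-x}<r\}$ is disjoint from $\Sigma$. Its closure contains $x$. So no point of $\Sigma$ is interior to $\overline\Sigma$, and $\Sigma$ is nowhere dense.
\end{proof}

\begin{rem}
The last argument is local. If $\cD\subset\cP$ is open in $X$ and each of its points satisfies (K1) or (K2), then $\cD\setminus\overline\Sigma$ is open and dense in $\cD$. Under (L), each orbit starting in this set is pseudo-ordered or convergent. We do not know whether $S$ is always nowhere dense in infinite dimensions when (K) is dropped.
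\end{rem}

\begin{rem}\label{R:hyper}
Condition (L) can be omitted from Theorem A if $C$ contains a closed hyperplane $\ker\lambda$, for instance if $C$ is a $k$-cone in $\RR^{k+1}$. Indeed, the situation of Proposition \ref{P:equil} then cannot arise. In that situation $\lambda$ would be injective on $\omega(x)$, and $\lambda(\omega(x))$ would be a nondegenerate interval. The intermediate value theorem would give $t$ and $e\in\omega(x)$ with $\lambda(x_t)=\lambda(e)$, hence $x_t\sim e$. Since $e\in E$, all of $\omega(x)$ would be ordered with $e$, which is impossible.
\end{rem}

We now take $k=2$. The flow on an ordered limit set is conjugate to a flow on a compact planar set, but we have no flow on the rest of the plane. The next lemma replaces the usual argument with transversals. We use three standard facts of plane topology (see \cite{Moi,New}).
\begin{itemize}
\item[(T1)] An injective continuous map $[-3,3]\to\CC$ extends to a homeomorphism of $\CC$.
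\item[(T2)] Three disjoint cross-cuts joining the left and right sides of a rectangle are ordered from bottom to top. Apart from its endpoints, the middle one lies inside the Jordan curve formed by the other two and two segments of those sides.
\item[(T3)] Each component of the complement of a continuum in the Riemann sphere $\widehat\CC$ is simply connected.
\end{itemize}

\begin{lemma}\label{L:arc}
Let $C$ be a complemented $2$-cone, let $x\in\cP$, and suppose that $\Omega=\omega(x)$ is ordered. Then each $y\in\Omega\setminus E$ has a neighborhood in $\Omega$ that is contained in $\{y_s:|s|\le r\}$ for some $r$.
\end{lemma}

\begin{proof}
We may assume that $\Omega$ is not a periodic orbit. Let $\pi:X\to\CC$ be as in Lemma \ref{L:basic}(iv). In case (a) of Theorem \ref{T:dich}, replace $x$ by $q$; then $t\mapsto\pi x_t$ is injective and takes values in $\pi\Omega$. In case (b), replace $x$ by $x_T$; then $\pi x_t$ never lies in $\pi\Omega$, and it approaches $\pi\Omega$. In both cases:
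\begin{itemize}
\item[$(*)$] for each $b>0$, the set $\{\pi x_t:0\le t\le b\}$ omits some point of $\pi\Omega$, and omits $\pi x_t$ for all large $t$.
\end{itemize}
We shall not use (M) again. Since $y\notin E$, the points near $y$ do not have arbitrarily small periods. So we may rescale time to make $s\mapsto y'_s$ injective on $[-3,3]$ for all $y'\in\Omega$ near $y$. By (T1), we can compose $\pi$ with a homeomorphism of $\CC$ to obtain a map $\rho$ with $\rho(y_s)=s$ for $|s|\le3$. Put $\gamma(t)=\rho(x_t)$.

The map $\rho$ is injective on $\Omega$. So if $t$ is large and $\gamma(t)$ is close to $1$, then $x_t$ is close to $y_1$. Hence there are $t_0$ and $\eta\in(0,\frac12)$ such that
\begin{equation}\label{E:oneway}
t\ge t_0,\ |\gamma(t)-1|\le\eta\quad\Longrightarrow\quad\re\gamma>0\text{ on }[t,t+1]\ \text{ and }\ \re\gamma(t+1)>1 .
\end{equation}
Suppose that $\{y_s:|s|\le6\}$ is not a neighborhood of $y$ in $\Omega$. We derive a contradiction in three steps.

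\smallskip
\emph{Step 1. A closed curve.} Let $y^1=y$. Choose $y^2\in\Omega$ close to $y$ and outside $\{y_s:|s|\le6\}$. Then $y\notin\{y^2_s:|s|\le6\}$, so we can choose $y^3\in\Omega$ close to $y$ and outside both of these compact sets. The arcs $I_i(s)=\rho(y^i_s)$, $|s|\le3$, are simple and pairwise disjoint. We may assume that $|I_i(s)-s|<\eta/2$.

Restrict $I_i$ to the interval from the last $s<0$ with $\re I_i(s)=-2$ to the first $s>0$ with $\re I_i(s)=2$. This gives three disjoint cross-cuts of the rectangle $[-2,2]\times[-\eta,\eta]$. Renumber them from bottom to top. By (T2), the first and third, with two vertical segments, form a Jordan curve around $I_2(0)$.

Since $y^i_{-3}\in\Omega$, each $I_i$ is a uniform limit of paths $s\mapsto\gamma(a+s)$ with $a\to\infty$. Replace the two outer cross-cuts by the corresponding parts of two such paths, and join their ends by segments. If the approximation is close enough, we obtain a closed curve $\Delta\subset\{|\im\xi|<\eta\}$ with nonzero winding number about $I_2(0)$, whose two segments lie in $\{|\re\xi|>\frac32\}$. The rest of $\Delta$ lies in the continuum $\Lambda=\gamma([0,b])$, for some $b$. Let $D$ be the component of $\CC\setminus\Delta$ that contains $I_2(0)$. It is bounded, so $D\subset\{|\im\xi|<\eta\}$. Also
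\begin{equation}\label{E:walls}
\partial D\cap\{|\re\xi|\le\tfrac32\}\subset\Lambda .
\end{equation}

\emph{Step 2. A function that counts passages through $D$.} Let $\chi:\RR\to[0,1]$ be continuous, equal to $0$ on $(-\infty,-\frac12]$ and equal to $1$ on $[\frac12,\infty)$. Define
\[
\psi(\xi)=e^{2\pi i\chi(\re\xi)}\ \text{ for }\xi\in D,\qquad \psi(\xi)=1\ \text{ for }\xi\in\widehat\CC\setminus D
\]
(in these exponentials $\pi$ is the usual constant). By \eqref{E:walls}, $\psi$ is continuous on $\widehat\CC\setminus\Lambda$. By (T3), $\psi=e^{2\pi i\varphi}$ for a continuous real function $\varphi$ on $\widehat\CC\setminus\Lambda$.

\smallskip
\emph{Step 3. Counting.} Let $D'=D\cap\{|\re\xi|<1\}$. The curve $\gamma$ lies outside $D'$ at arbitrarily large times, since it accumulates at $3$. By $(*)$, choose such a time $t_1\ge t_0$ with $\gamma(t)\notin\Lambda$ for all $t\ge t_1$. Call a component $(t',t'')$ of $\{t>t_1:\gamma(t)\in D'\}$ a \emph{visit}. Visits are bounded intervals. By \eqref{E:walls}, at their endpoints $\re\gamma=\pm1$ and $|\im\gamma|\le\eta$.

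On the closure of a visit, $\varphi\circ\gamma-\chi(\re\gamma)$ is constant. By \eqref{E:oneway}, a visit that begins with $\re\gamma=1$ also ends with $\re\gamma=1$. So the increment of $\varphi\circ\gamma$ over a visit is $1$ if the visit runs from $\re\gamma=-1$ to $\re\gamma=1$, and is $0$ otherwise. The visits during which $|\re\gamma|\le\frac12$ at some time form a locally finite family. Between them $\psi\circ\gamma=1$, so $\varphi\circ\gamma$ is constant there.

Whenever $a$ is large and $\gamma(a+\cdot)$ is sufficiently close to $I_2$ on $[-3,3]$, the time $a$ belongs to a visit from $\re\gamma=-1$ to $\re\gamma=1$. This happens for arbitrarily large $a$. Therefore $\varphi(\gamma(t))\to\infty$. But by $(*)$, $\gamma(t)$ accumulates as $t\to\infty$ at a point of $\rho(\Omega)\setminus\Lambda$, where $\varphi$ is continuous. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
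There is nothing to prove if $\Omega=\omega(x)$ consists of equilibria. Otherwise $\Omega$ is ordered by Theorem A(i), and it carries a flow by Lemma \ref{L:basic}(iv). Suppose that $p\in\Omega$ and that $y\in\alpha(p)\cup\omega(p)$ is not an equilibrium. By Lemma \ref{L:arc}, the full orbit of $p$ meets a piece $\{y_s:|s|\le r\}$ at an unbounded set of times. Hence this orbit is periodic and contains $y$. It is closed, and it is open in $\Omega$ by Lemma \ref{L:arc}. Since $\Omega$ is connected, it equals $\Omega$.
\end{proof}

\section{Applications and Examples in High Dimensions}

Let $n\ge3$, and let $P$ be a real symmetric $n\times n$ matrix with $2$ negative and $n-2$ positive eigenvalues. The set $\{w:w^*Pw\le0\}$ is a complemented $2$-solid cone.

\begin{cor}
Let $F:\RR^n\to\RR^n$ be locally Lipschitz, and suppose that the solutions of $\dot x=F(x)$ exist for all $t\ge0$. Assume that
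\begin{equation}\label{E:ode}
(x-y)^*P\,(F(x)-F(y))<0\quad\text{whenever }x\ne y\text{ and }(x-y)^*P(x-y)=0 .
\end{equation}
Then there is a nowhere dense set of Hausdorff dimension at most $n-2$ such that every bounded orbit starting outside it satisfies the alternative of Theorem B.
\end{cor}

\begin{proof}
For two distinct solutions, $(x_t-y_t)^*P(x_t-y_t)$ has negative derivative at each of its zeros. So the semiflow is strongly monotone. Apply Theorems A and B.
\end{proof}

The hypothesis $PDF(x)+DF(x)^*P+\lambda(x)P<0$ of \cite{San} and \cite[Corollary 6.4]{FWW2} implies \eqref{E:ode}, by integration along a segment.

In the rest of this section, $\RR^n=\RR^k\times\RR^{n-k}$ has the Euclidean norm, $n\ge k+2$, and
\[
C=\{(u,z):|z|\le|u|\}.
\]
This is a complemented $k$-solid cone.

\begin{rem}\label{R:dim}
The linear system $\dot u=u$, $\dot z=Bz$, with $B\neq0$ skew-symmetric, satisfies (M), (K) and (L). Here $S=\{(0,z):Bz\ne0\}$ has dimension $n-k$. So the codimension in Theorem A is optimal.
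\end{rem}

The construction for Theorem C uses a slow spiral towards a circle of equilibria, as in the gradient example of Palis and de Melo \cite{PdM}. The additional task is to make the spiral attract an open set while keeping the flow strongly monotone. For a vector field $g$, let $\mu_g(z)$ be the largest eigenvalue of the symmetric part of $Dg(z)$.

Write $z=(r\cos\phi,r\sin\phi,z')$, and let $\Gamma_0=\{r=1,\ z'=0\}$. For large $\theta_0$, the formula
\[
z=\bigl((1+\theta^{-1}+y_1)\cos\theta,\ (1+\theta^{-1}+y_1)\sin\theta,\ y'\bigr),\qquad \theta>\theta_0,\quad |y|<\theta^{-3},
\]
defines coordinates $\theta$ and $y=(y_1,y')\in\RR^{n-k-1}$ on an open tube $\mathcal T$. Indeed, successive turns of the spiral are about $2\pi\theta^{-2}$ apart. Locally $\theta$ is a branch of $\phi$, and $y_1=r-1-\theta^{-1}$. So the $z$-derivatives of $\theta$ and $y$ of each positive order are bounded on $\mathcal T$. Put
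\[
\mathcal T_0=\{\theta>\theta_0+4,\ \theta^3|y|<\tfrac14\}.
\]

\begin{lemma}\label{L:ga}
If $\theta_0$ is large, there are a compactly supported $C^\infty$ vector field $g$ and a $C^\infty$ function $a$ on $\RR^{n-k}$ such that:
\begin{itemize}
\item[\rm(i)] $a$ and $\nabla a$ are bounded, $a\le1$ and $\mu_g\le\frac12$;
\item[\rm(ii)] $g$, $Dg$, $a$ and $\nabla a$ vanish on $\Gamma_0$, and $a-\mu_g>|\nabla a|^2$ outside $\Gamma_0$;
\item[\rm(iii)] on $\mathcal T_0$ we have $a=-\frac34e^{-\theta}$, and $\dot z=g(z)$ reads $\dot\theta=e^{-\theta}$, $\dot y=-e^{-\theta}y$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d=((r^2-1)^2+|z'|^2)^{1/2}$, and let $b=\varepsilon e^{-3/(2d)}$, with $b=0$ on $\Gamma_0$. Since $d^2$ is a polynomial, $b$ is smooth and flat on $\Gamma_0$. We have $|\nabla d|\le2r+1$ and $r^2\le1+d$, so $e^{-3/(2d)}|\nabla d|^2d^{-4}$ is bounded. Thus we can fix $\varepsilon\in(0,1)$ such that $|\nabla b|^2<b$ outside $\Gamma_0$. The constants implied below do not depend on $\theta_0$. On $\mathcal T$ we have $1/d=\theta/2+O(1)$, so
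\[
b\asymp e^{-3\theta/4},\qquad\nabla b=O(\theta^2e^{-3\theta/4}).
\]

Let $\mathbf e_r,\mathbf e_\phi$ be the polar unit vectors. On $\mathcal T$ consider the vector field
\[
V=\partial_\theta-y\cdot\partial_y=r\mathbf e_\phi-(\theta^{-2}+y_1)\mathbf e_r-(0,0,y').
\]
The field $r\mathbf e_\phi$ has a skew-symmetric derivative. So the symmetric part of $DV$ is $-(I-\mathbf e_\phi\otimes\mathbf e_\phi)+O(\theta^{-2})$. Also $V\otimes\nabla\theta=\mathbf e_\phi\otimes\mathbf e_\phi+O(\theta^{-2})$. Therefore
\begin{equation}\label{E:mu}
\mu_{e^{-\theta}V}=-e^{-\theta}\bigl(1+O(\theta^{-2})\bigr).
\end{equation}

Take a smooth $\beta:\RR\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. On $\mathcal T$ put
\[
\chi_1=\beta(\theta_0+3-\theta)\,\beta(4\theta^6|y|^2),\qquad
\chi_2=\beta(\theta_0+5-\theta)\,\beta(16\theta^6|y|^2).
\]
Then $\chi_1=1$ near the support of $\chi_2$ in $\mathcal T$, $\chi_2=1$ on $\mathcal T_0$, and $\nabla\chi_i=O(\theta^3)$. Define
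\[
g=\chi_1e^{-\theta}V,\qquad a=-\tfrac34\chi_2e^{-\theta}+(1-\chi_2)b\qquad\text{on }\mathcal T,
\]
and $g=0$, $a=b$ elsewhere. The supports of $g$ and $a-b$ lie in $\mathcal T\cup\Gamma_0$. On $\mathcal T$, each derivative of $g$ and of $a-b$ is bounded by a power of $\theta$ times $e^{-3\theta/4}$, while $\dist(z,\Gamma_0)\asymp\theta^{-1}$. So $g$ and $a$ are smooth, and flat on $\Gamma_0$. On $\mathcal T$ we have
\[
Dg=O(\theta^3e^{-\theta}),\qquad|\nabla a|^2=O(\theta^6e^{-3\theta/2}).
\]
Parts (i) and (iii) follow.

It remains to prove the inequality in (ii). Outside $\mathcal T\cup\Gamma_0$ it reads $b>|\nabla b|^2$. On $\mathcal T$ it suffices to show that $a-\mu_g\ge\frac15e^{-\theta}$ when $\theta_0$ is large. On the support of $\chi_2$, this follows from \eqref{E:mu} and $a\ge-\frac34e^{-\theta}$. On the rest of $\mathcal T$, it follows from $a=b\asymp e^{-3\theta/4}$ and the bound on $Dg$.
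\end{proof}

\begin{proof}[Proof of Theorem C]
Let $J$ be a skew-symmetric $k\times k$ matrix, and consider
\begin{equation}\label{E:example}
\dot u=h(u,z):=\frac{a(z)+|u|^2}{1+|u|^2}\,u+Ju,\qquad\dot z=g(z).
\end{equation}
The right side is smooth and globally Lipschitz, so it generates a $C^\infty$ flow. The circle $\Gamma=\{0\}\times\Gamma_0$ is unordered and consists of equilibria.

\smallskip
\emph{Monotonicity.} Put $\ell=|u|$. Let $v\in\RR^k$ and $w\in\RR^{n-k}$ be unit vectors. Since $a\le1$,
\[
\langle v,D_uh\,v\rangle=\frac{a+\ell^2}{1+\ell^2}+\frac{2(1-a)\langle u,v\rangle^2}{(1+\ell^2)^2}\ge\frac{a+\ell^2}{1+\ell^2},
\qquad |D_zh\,w|\le\frac{\ell\,|\nabla a|}{1+\ell^2}.
\]
Using $\mu_g\le\frac12$ and $\ell|\nabla a|\le\ell^2/4+|\nabla a|^2$, we obtain
\begin{align*}
\langle v,D_uh\,v+D_zh\,w\rangle-\langle w,Dg\,w\rangle
&\ge\frac{a-\mu_g+(1-\mu_g)\ell^2-\ell|\nabla a|}{1+\ell^2}\\
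&\ge\frac{a-\mu_g-|\nabla a|^2+\ell^2/4}{1+\ell^2}.
\end{align*}
By Lemma \ref{L:ga}(ii), the last expression is positive outside $\Gamma$ and vanishes on $\Gamma$. No segment is contained in $\Gamma$. Integrating along the segment between two distinct solutions $(u,z)$ and $(\tilde u,\tilde z)$, we find that $|u-\tilde u|^2-|z-\tilde z|^2$ has positive derivative at each of its zeros. So the flow is strongly monotone. The same inequality, applied to the variational equation along an orbit outside $\Gamma$, gives $D_x\Phi_t(C\setminus\{0\})\subset\Int C$ for $x\notin\Gamma$ and $t>0$.

\smallskip
\emph{The open set.} On $\mathcal T_0$ we have $dy/d\theta=-y$, and $\theta^3e^{-\theta}$ is decreasing. So $\mathcal T_0$ is positively invariant for $g$. Put $\tau=e^\theta$, so that $\dot\tau=1$ and $a=-3/(4\tau)$. Let
\[
\cD_0=\{(u,z):\ z\in\mathcal T_0,\ 0<\tau\ell^2<\tfrac1{10}\}.
\]
On $\cD_0$,
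\begin{equation}\label{E:ell}
\frac{\dot\ell}{\ell}=-\frac{\frac34-\tau\ell^2}{\tau(1+\ell^2)},\qquad\text{so that}\qquad-\frac{3}{4\tau}\le\frac{\dot\ell}{\ell}\le-\frac{13}{22\tau}.
\end{equation}
As $\frac{13}{22}>\frac12$, the quantity $\tau\ell^2$ decreases. Thus the open bounded set $\cD_0$ is positively invariant. Along each of its orbits $u\to0$, $y\to0$ and $\theta\to\infty$. So the $\omega$-limit set is $\Gamma$. Moreover $|\dot z|=O(1/t)$.

\smallskip
\emph{The case $J=0$.} Take $\cD=\cD_0$, and fix an orbit in $\cD$ and a number $s>0$. By \eqref{E:ell}, $|u(t+s)-u(t)|=o(1/t)$. On the other hand $\theta(t+s)-\theta(t)=\log(1+s/\tau(t))$ and $r\ge1$, so $|z(t+s)-z(t)|\ge s/(2t)$ for large $t$. Hence $x_{t+s}$ and $x_t$ are not ordered for large $t$. By monotonicity they are never ordered. Thus $\cD\cap Q=\emptyset$.

\smallskip
\emph{The case $k\ge2$, $J\ne0$.} The ratio $|Ju|/|u|$ is constant along orbits in $\cD_0$. So $\cD=\cD_0\cap\{Ju\ne0\}$ is nonempty, open, bounded and positively invariant. Since $Ju\perp u$, \eqref{E:ell} gives $|\dot u|\ge|Ju|\ge c\,t^{-3/4}$ for large $t$ along each orbit in $\cD$, with $c>0$. As $|\dot z|=O(1/t)$, the velocity lies in $\Int C$ for large $t$. For such $t$ and small $s>0$ we get $x_{t+s}\approx x_t$. Thus $\cD\subset Q$.
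\end{proof}

\begin{rem}
For $k=1$, the flow \eqref{E:example} is strongly monotone in the classical sense for the convex cone $\{|z|\le u\}$. So Hirsch's generic quasi-convergence cannot be improved to generic convergence by assuming smoothness alone. For $k\ge2$ and $J\neq0$, the example shows that the second alternative of \cite[Theorem B]{FWW1}, an unordered continuum of equilibria, does occur. By Theorem \ref{T:principle}, it is the only way in which the pseudo-ordered principle can fail.
\end{rem}

\end{document}
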